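\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\ubdim}{\overline{dim}_{B}}

\title{Attractors of positive-dimensional families of similarities
contain intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochman proved that if a compact family of contracting similarities of
$\mathbb{R}$ has positive dimension, then its attractor is a point or
has dimension one. His proof rests on the inverse theorem for the
entropy of convolutions. We give a short proof that uses only the
pigeonhole principle and a greedy algorithm. It also yields more:
positive upper box dimension of the family suffices, and the attractor,
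unless it is a point, contains an interval.
\end{abstract}

\section{Introduction}

\subsection{Attractors of large families of similarities}

A contracting similarity of the line is a map $\varphi(x)=ax+b$ whose
ratio $\|\varphi\|=|a|$ lies in $(0,1)$. We identify $\varphi$ with
$(a,b)\in\mathbb{R}^2$ when speaking of the compactness or dimension of
a family of such maps. Every non-empty compact family $\Phi$ has an
attractor, the unique non-empty compact set $X\subseteq\mathbb{R}$ with
\begin{equation}\label{eq:attractor}
X=\bigcup_{\varphi\in\Phi}\varphi(X).
\end{equation}
Write $\dim$ for Hausdorff dimension and $\ubdim$ for upper box
dimension. Hochman \cite[Theorem 2]{Hochman2016} showed that if
$\dim\Phi>0$, then $X$ is a point or $\dim X=1$. Since
$\ubdim\Phi\geq\dim\Phi$, his theorem is contained in the following one.

\begin{theorem}\label{thm:main}
Suppose that $\Phi$ is a compact family of contracting similarities of
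$\mathbb{R}$ with $\ubdim\Phi>0$, and that its attractor $X$ has more
than one point. Then $X$ contains an interval of positive length. In
particular, $\dim X=1$.
\end{theorem}

The proof in \cite{Hochman2016} places a stationary measure on $X$,
establishes its entropy porosity, linearizes the action of the affine
group, and applies the inverse theorem of \cite{Hochman2014}. There is
now a second route. By \cite[Theorem 1]{Hochman2016}, the exact overlaps
conjecture gives $\dim X=1$ as soon as $\Phi$ is uncountable and $X$ is
not a point, and proofs of that conjecture have recently been given by
OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KittleKogler}. For
uncountable homogeneous families, a proof by D.-J.~Feng and M.~Wu, based
on a projection theorem from \cite{Wu}, is reported in \cite{SimonXiao}.
Each of these arguments depends on a deep theorem about entropy. The
proof below involves no measures and uses no result from these papers.

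Whether $X$ has interior was raised, for uncountable families, in
\cite[Section 1.1]{Hochman2016}. We know of two results close to
Theorem~\ref{thm:main}. Mantica and Peirone \cite{ManticaPeirone}
obtained intervals when the maps have a common slope and their fixed
points form a sufficiently regular Cantor set. Cheong, Pham and Shen
\cite[Corollary 1.5]{CheongPhamShen} obtained them by Fourier analysis
when $\dim\Phi>1$. That threshold cannot be lowered if one-point
attractors are allowed, and Theorem~\ref{thm:main} shows that on the
line they are the only obstruction to lowering it to zero.

\subsection{The role of greedy expansions}

The following example is only motivation, but it shows the mechanism.
Fix $0<\lambda<1$ and $\delta_1,\ldots,\delta_K>0$, and let $\Phi$
consist of the maps
\[
x\mapsto\lambda x+e_1\delta_1+\ldots+e_K\delta_K,
\qquad e_1,\ldots,e_K\in\{0,1\}.
\]
Then $X$ is the set of subsums of the series
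$\sum_{j\geq0}\sum_{k=1}^K\lambda^j\delta_k$. For every small $r$ there
are $K$ terms in $(\lambda r,r]$, one for each $k$. If $K\geq1/\lambda$,
every small term is therefore at most the sum of the smaller ones, and
the greedy algorithm writes every small positive number as a subsum.
The point is that the required $K$ depends only on $\lambda$, no matter
how small or how far apart the $\delta_k$ are.

A family of positive dimension need not contain such a cube. It does
contain an approximate one for every $K$, because it has exponentially
many $2^{-n}$-separated elements, while the distances between them fall
into only $O(n)$ dyadic ranges. The maps will have different ratios, so
each greedy step rescales some of the steps still to come. We make this
harmless by only ever replacing a map with one whose ratio is at least
as large.

Both ingredients have precedents. The greedy argument for subsums goes
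back to Kakeya \cite{Kakeya}, and the example is an instance of the
fact that sums of sufficiently many uniformly perfect sets contain
intervals, see \cite{CabrelliHareMolter,FengWu}. The pigeonhole step is
a metric relative of the fact that a tree with many leaves contains a
deep binary subtree that branches at common levels
\cite{FurstenbergWeiss,PachSolymosiTardos}. As in
\cite[Section 4.2]{Hochman2016}, we also use that the distance between
two affine maps can be detected at one of two separated points.

\subsection{Plan of the paper}

Section~\ref{sec:notation} fixes notation and defines ladders, which are
our approximate cubes. Section~\ref{sec:greedy} shows that a tall ladder
forces an interval. Section~\ref{sec:proof} constructs tall ladders and
proves Theorem~\ref{thm:main}. Section~\ref{sec:smaller}, which the
proof does not need, comments on the hypothesis.

\section{Self-embeddings and ladders}\label{sec:notation}

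Let $\Phi$ and $X$ be as in Theorem~\ref{thm:main}. After an affine
change of coordinates we may assume that $\min X=0$ and $\max X=1$. We
write $fg$ for $f\circ g$, and let $\Sigma$ be the semigroup of all
\emph{increasing} contracting similarities $f$ with $f(X)\subseteq X$.
These maps send $[0,1]$ into itself. The distance between affine maps
will be
\[
d(f,g)=\max_{x\in[0,1]}|f(x)-g(x)|.
\]
It comes from a norm on the plane of coefficients, so it can be used to
compute dimension, and $d\leq1$ on $\Sigma$. A set is
$\varepsilon$-separated if distinct elements of it are at distance at
least $\varepsilon$.

\begin{definition}
A \emph{ladder of height $K$} consists of finite sets and numbers
\[
\Sigma\supseteq A_0\supseteq A_1\supseteq\ldots\supseteq A_K\neq\emptyset,
\qquad 0<\delta_1\leq\ldots\leq\delta_K,
\]
such that for every $1\leq k\leq K$ and $f\in A_k$ there is a
$g\in A_{k-1}$ with
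\begin{equation}\label{eq:successor}
\|g\|\geq\|f\|\qquad\text{and}\qquad
\delta_k\leq g-f\leq4\delta_k\ \text{ on }[0,1].
\end{equation}
We call such a $g$ a \emph{$k$-successor} of $f$.
\end{definition}

\section{From ladders to intervals}\label{sec:greedy}

\begin{proposition}\label{prop:interval}
Let $0<\lambda<1$. If there is a ladder of height $K\geq4/\lambda^2$
all of whose maps have ratio at least $\lambda$, then $X$ contains an
interval of positive length.
\end{proposition}

Fix such a ladder. For a sequence $\omega=(\omega_1,\omega_2,\ldots)$ of
elements of $A_0$ put
\[
\pi(\omega)=\lim_{n\to\infty}\omega_1\cdots\omega_n(0),
\qquad
\rho_j(\omega)=\|\omega_1\|\cdots\|\omega_{j-1}\|,
\]
with $\rho_1(\omega)=1$. As $A_0$ is finite, $\rho_j(\omega)$ decreases
to $0$ and the limit exists. As $X$ is closed and contains $0$, we have
$\pi(\omega)\in X$. Replacing the entry $\omega_j$ by $g\in A_0$ changes
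$\pi(\omega)$ by exactly
\begin{equation}\label{eq:change}
\rho_j(\omega)\bigl(g(y)-\omega_j(y)\bigr),
\qquad\text{where }y=\pi(\omega_{j+1},\omega_{j+2},\ldots)\in[0,1].
\end{equation}
Say that $\omega$ is \emph{$r$-admissible} if for all $j\geq1$ and
$1\leq k\leq K$,
\[
\rho_j(\omega)\delta_k\leq r\quad\implies\quad\omega_j\in A_k.
\]
In the example of the introduction, this corresponds to not having used
any term of size at most $r$. The next lemma is one round of the greedy
algorithm.

\begin{lemma}\label{lem:step}
Let $0<r\leq\delta_1$, let $\omega$ be $r$-admissible, and suppose that
$0\leq t-\pi(\omega)\leq4r/\lambda$. Then there is a
$\lambda r$-admissible sequence $\eta$ with $0\leq t-\pi(\eta)\leq4r$.
\end{lemma}

\begin{proof}
Write $\rho_j=\rho_j(\omega)$, and let $j_k$ be the least $j$ with
$\rho_j\delta_k\leq r$. Then $j_1\leq\ldots\leq j_K$. Since
$\rho_1\delta_k\geq r$ and $\rho_{j+1}\geq\lambda\rho_j$, we have
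\begin{equation}\label{eq:window}
\lambda r<\rho_{j_k}\delta_k\leq r.
\end{equation}
Starting from $\omega$, make $K$ moves, in the order
$k=K,K-1,\ldots,1$: move $k$ replaces the current entry in position
$j_k$ by a $k$-successor. This is possible because that entry lies in
$A_k$. Indeed, either it is untouched, and admissibility of $\omega$
applies, or $j_{k+1}=j_k$ and it has just been written by move $k+1$.

When move $k$ is made, the entries in positions before $j_k$ are still
those of $\omega$. So by \eqref{eq:successor}, \eqref{eq:change} and
\eqref{eq:window}, each move increases $\pi$ by an amount between
$\lambda r$ and $4r$. The total increase is at least
$K\lambda r\geq4r/\lambda$, so the final value of $\pi$ is at least $t$.
Among the $K+1$ sequences that occur, let $\eta$ be the last one with
$\pi(\eta)\leq t$. Then $0\leq t-\pi(\eta)\leq4r$.

To check that $\eta$ is $\lambda r$-admissible, suppose that
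$\rho_j(\eta)\delta_\ell\leq\lambda r$. No move decreases a ratio, so
$\rho_j\delta_\ell\leq\lambda r$, and hence $\omega_j\in A_\ell$. If
some move $k$ acted in position $j$, then $\rho_j\delta_k>\lambda r$ by
\eqref{eq:window}. Thus $k>\ell$, and the move wrote an element of
$A_{k-1}\subseteq A_\ell$. So $\eta_j\in A_\ell$ whether or not position
$j$ was altered.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
Take $f\in A_K$. The sequence $\omega=(f,f,\ldots)$ is
$\delta_1$-admissible, since $f$ lies in every $A_k$. Let
$t\in[\pi(\omega),\pi(\omega)+4\delta_1/\lambda]$. Applying
Lemma~\ref{lem:step} successively with
$r=\delta_1,\lambda\delta_1,\lambda^2\delta_1,\ldots$ gives, for every
$n$, a point of $X$ within $4\lambda^n\delta_1$ of $t$. Since $X$ is
closed, $t\in X$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Finding one rung}

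\begin{lemma}\label{lem:rung}
Let $n\geq0$ be an integer and let $B\subseteq\Sigma$ be a finite
$2^{-n}$-separated set with $|B|\geq2$. Then there are an integer
$0\leq m\leq n$, a $2^{-m}$-separated set $C\subseteq B$ with
$|C|\geq|B|/(4n+4)$, and a map $f\mapsto f^*$ from $C$ to $B$ with
$\|f^*\|\geq\|f\|$, such that one of the following holds simultaneously
for all $f\in C$:
\begin{align}
2^{-m-1}&\leq f^*-f\leq2^{-m+1}\quad\text{on }[3/4,1],\tag{R}\\
2^{-m-1}&\leq f-f^*\leq2^{-m+1}\quad\text{on }[0,1/4].\tag{L}
\end{align}
\end{lemma}

\begin{proof}
List $B$ in order of non-decreasing ratio. For each $f$ except the last,
let $f^*$ be a nearest map to $f$ among those later in the list. Put
$D=d(f,f^*)$, and define $m\in\{0,\ldots,n\}$ by
$2^{-m}\leq D<2^{-m+1}$.

The affine function $h=f^*-f$ is non-decreasing and
$\max_{[0,1]}|h|=D$. Hence its slope is at most $2D$, and either
$h(1)=D$ or $h(0)=-D$. In the first case $D/2\leq h\leq D$ on $[3/4,1]$,
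which gives (R). Otherwise $D/2\leq-h\leq D$ on $[0,1/4]$, which
gives (L).

Sort these $|B|-1\geq|B|/2$ maps into $2n+2$ classes, according to the
value of $m$ and the case that occurred, and let $C$ be a largest class.
If $f,g\in C$ and $g$ comes later in the list, then
$d(f,g)\geq d(f,f^*)\geq2^{-m}$. So $C$ is $2^{-m}$-separated.
\end{proof}

\subsection{Assembling the ladder}

By compactness, the ratios in $\Phi$ are bounded away from $0$ and $1$.
Split $\Phi$ into its increasing maps $\Phi^+$ and its decreasing maps
$\Phi^-$. If $\ubdim\Phi^+>0$, put $\Psi=\Phi^+$. Otherwise
$\ubdim\Phi^->0$, and we put $\Psi=\varphi\Phi^-$ for some
$\varphi\in\Phi^-$, which multiplies all distances by $\|\varphi\|$.
Either way $\Psi\subseteq\Sigma$, $\ubdim\Psi>0$, and the ratios in
$\Psi$ are bounded away from $0$.

For each $e\in\{0,1\}$, iterating \eqref{eq:attractor} gives a
composition $v_e$ of maps from $\Phi$ with $e\in v_e(X)$ and
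$\|v_e\|\leq1/4$. The maps $u_e=v_ev_e$ lie in $\Sigma$ and satisfy
\[
u_0([0,1])\subseteq[0,1/4],\qquad u_1([0,1])\subseteq[3/4,1].
\]
Choose $0<\lambda<1$ such that $\|fu_e\|\geq\lambda$ for all $f\in\Psi$
and $e\in\{0,1\}$, and let $K=\lceil4/\lambda^2\rceil$.

For some $n$ there is a finite $2^{-n}$-separated set
$B_0\subseteq\Psi$ with
\begin{equation}\label{eq:many}
|B_0|\geq(4n+4)^{2K}.
\end{equation}
Otherwise, for every $n$, a maximal $2^{-n}$-separated set would give a
cover of $\Psi$ by fewer than $(4n+4)^{2K}$ balls of radius $2^{-n}$,
and we would have $\ubdim\Psi=0$.

Apply Lemma~\ref{lem:rung} $2K$ times, starting from $B_0$ and $n_0=n$.
The $i$-th application takes the $2^{-n_{i-1}}$-separated set $B_{i-1}$
and returns an integer $n_i\leq n_{i-1}$ and a $2^{-n_i}$-separated set
$B_i\subseteq B_{i-1}$. Inductively $|B_i|\geq(4n+4)^{2K-i}$, so every
application is legitimate and $B_{2K}\neq\emptyset$.

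The same alternative, (R) or (L), occurs at $K$ of these steps, say
$i_1<\ldots<i_K$. We may assume that it is (R). Indeed, reflecting $X$
by $x\mapsto1-x$ replaces each map $f$ by $x\mapsto1-f(1-x)$; this
preserves ratios, interchanges (L) and (R), and interchanges the roles
of $u_0$ and $u_1$. Set $i_0=0$ and
\[
A_k=\{fu_1:f\in B_{i_k}\}\quad(0\leq k\leq K),
\qquad
\delta_k=2^{-n_{i_k}-1}\quad(1\leq k\leq K).
\]
The sets $A_k\subseteq\Sigma$ are finite, nested and non-empty, and the
$\delta_k$ are non-decreasing. If $k\geq1$ and $f\in B_{i_k}$, then step
$i_k$ provides $f^*\in B_{i_k-1}\subseteq B_{i_{k-1}}$. Since $u_1$ maps
$[0,1]$ into $[3/4,1]$, (R) and $\|f^*\|\geq\|f\|$ show that $f^*u_1$ is
a $k$-successor of $fu_1$.

We have built a ladder of height $K\geq4/\lambda^2$ whose maps have
ratio at least $\lambda$. By Proposition~\ref{prop:interval}, $X$
contains an interval, and Theorem~\ref{thm:main} is proved.\qed

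\section{Smaller families}\label{sec:smaller}

Dimension was needed only to obtain \eqref{eq:many}. The conclusion of
Theorem~\ref{thm:main} therefore holds as long as the number of balls of
radius $2^{-n}$ needed to cover $\Phi$ is not bounded by any polynomial
in $n$.

It is not enough for $\Phi$ to be infinite, even if one only wants
$\dim X=1$, as in \cite[Problem 1]{Hochman2016}. Take the maps
$x\mapsto x/5+t$ with $t\in T=\{0,1,5^{-1},5^{-2},\ldots\}$. The
attractor consists of the sums $\sum_{j\geq0}5^{-j}t_j$ with $t_j\in T$.
Deleting the terms of size at most $5^{-n}$ changes such a sum by at
most $(n+2)5^{-n}$, and leaves a multiset of at most $n$ elements of
$\{1,5^{-1},\ldots,5^{-(n-1)}\}$. There are $\binom{2n}{n}\leq4^n$ such
multisets, so $\dim X\leq\log4/\log5<1$.

Our argument does not decide whether uncountability of $\Phi$ suffices
for an interval. It also concerns only sets, and does not replace the
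results of \cite{Hochman2016} on measures and entropy growth.

\end{document}
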